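\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\Vmon}{V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbb N}
\newcommand{\defit}[1]{\textsf{#1}}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=1cm}

\title[Realizing infinite direct sums]{A realization theorem for infinite direct-sum decompositions of modules}
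\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a class of modules that is closed under direct summands and under direct sums of at most $\kappa$ modules, and whose isomorphism classes form a set. This set is a $\kappa$-monoid $\Vmon^\kappa(\cC)$. Nazemian and Smertnig showed that it is a universal extension when the modules are direct sums of small ones, and deduced which $\kappa$-monoids come from projective modules over hereditary rings.

We determine, with no finiteness hypothesis, all $\kappa$-monoids of the form $\Vmon^\kappa(\cC)$. They are the \emph{conservative} ones: those in which a flow through a network without infinite paths has equal input and output. Each of them is realized over the Kronecker algebra of any given field. For every regular cardinal bounding the smallness of the modules, this turns the theorem of Nazemian and Smertnig into an equivalence.

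Conservativity does not follow from the axioms of a $\kappa$-monoid, nor from any $\kappa$ of its instances. Every finitely generated $\aleph_0$-monoid is conservative, and hence realizable, but not every countably generated one is.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cC$ be a class of modules, closed under isomorphisms, direct summands and finite direct sums, whose isomorphism classes form a set. The direct sum makes this set into a reduced commutative monoid $\Vmon(\cC)$, and it is known which monoids arise. Bergman \cite{Ber74b} and Bergman and Dicks \cite{BD78} obtained every reduced commutative monoid with order-unit from the finitely generated projective modules over a hereditary algebra. Ara and Goodearl \cite{AG12} dispensed with the order-unit by using non-unital algebras. So finite direct sums obey no laws beyond the evident ones. For products in other categories, representation theorems in this spirit were proved by Trnkov\'a \cite{Trn75}.

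If $\cC$ is closed under direct sums of $\kappa$ modules, for an infinite cardinal $\kappa$, then its isomorphism classes carry an infinitary sum. Nazemian and Smertnig \cite{NS} axiomatized this structure as a \emph{$\kappa$-monoid} $\Vmon^\kappa(\cC)$, and asked which $\kappa$-monoids come from modules. Their main theorem \cite[Theorem 4.3]{NS} assumes that the modules in $\cC$ are direct sums of modules from a subclass $\cD$ of $\lambda^-$-small modules, with $\lambda\le\kappa^+$ regular. It states that all relations in $\Vmon^\kappa(\cC)$ arise by \emph{braiding} relations of length less than $\lambda$. Equivalently, $\Vmon^\kappa(\cC)$ is the universal $\kappa$-extension of the $\lambda^-$-monoid $\Vmon^{\lambda^-}(\cD)$.

For $\lambda=\aleph_0$, the Bergman--Dicks theorem supplies a converse, and this characterizes the $\kappa$-monoids of projective modules over hereditary rings \cite[Corollary 4.7]{NS}. For uncountable $\lambda$ it remained open which $\lambda^-$-monoids occur, and for $\lambda=\kappa^+$ the conclusion of the theorem is no restriction at all. Further realization results concern projective modules in special situations: Herbera and P\v{r}\'{\i}hoda \cite{HP10} treat noetherian semilocal rings, and $\aleph_0$-monoids with at most two generators are studied in \cite[Section 5]{NS} and \cite{Naz}.

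We answer the question for arbitrary classes of modules. By analogy with the finite case one might expect every $\kappa$-monoid to occur, but there is one more law. Consider a directed network without infinite paths, with arcs labelled by modules. If at each node the incoming and outgoing arcs have isomorphic direct sums, then so do the arcs entering and leaving the whole network. We call a $\kappa$-monoid \emph{conservative} if it obeys this law. Braidings are flows through networks in which no path has more than two nodes, and these are conserved in every $\kappa$-monoid. In Section~\ref{sec:networks} we show that the general law does not follow from the axioms, nor from any $\kappa$ of its instances (Theorem~\ref{t:counter}).

Our main result, Theorem~\ref{t:main}, is that this law is the only obstruction:
\begin{quote}
\emph{A $\kappa$-monoid is isomorphic to $\Vmon^\kappa(\cC)$, for a class of modules $\cC$ closed under direct summands and direct sums of at most $\kappa$ modules, if and only if it is conservative.}
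\end{quote}
The ring can always be taken to be the Kronecker algebra over a prescribed field. The law holds for coproducts in any category, so direct sums of modules can imitate all coproducts and all products. Theorem~\ref{t:converse} is the corresponding sharp form of the theorem of Nazemian and Smertnig. With smallness tested inside $\cC$, the $\kappa$-monoids occurring in that theorem are exactly the universal $\kappa$-extensions of the reduced conservative $\lambda^-$-monoids.

For the proof we construct modules that satisfy a given list of infinite direct-sum relations generically. We then have to control all their summands and all isomorphisms between their sums. The tool is a kind of well-ordered basis, called a \emph{frame}, which we study in Section~\ref{sec:frames}. Frames pass to subobjects by a leading-term argument in the tradition of Lewin \cite{Lew69} and Bergman \cite{Ber74a}. The central step is a Jordan--H\"older argument that produces a network from any two frames of the same object (Proposition~\ref{p:two-frames}). It takes the place of Bergman's reduction by finitely many transvections. The modules are built in Section~\ref{sec:modules}.

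In Section~\ref{sec:fg} we show that every finitely generated $\aleph_0$-monoid is conservative, and therefore realizable. We also show that the modules in the main theorem cannot always be countably generated. In particular, we do not characterize the $\kappa$-monoids of \emph{projective} modules over arbitrary rings, and that problem remains open.

\smallskip\noindent\textbf{Notations and conventions.}
We work in ZFC, with unital rings and right modules. Throughout, $\kappa$ is an infinite cardinal and $\lambda\le\kappa^+$ is an infinite regular cardinal. A \defit{$\lambda^-$-monoid} is a set with a zero and a sum for every family of cardinality less than $\lambda$, subject to the general commutative and associative laws. A \defit{$\kappa$-monoid} is a $(\kappa^+)^-$-monoid; it is always reduced, that is, $x+y=0$ implies $x=y=0$. See \cite[Section 2]{NS}. We write $x\le y$ if $x+z=y$ for some $z$. A $\kappa$-monoid $H$ is the \defit{universal $\kappa$-extension} of a $\lambda^-$-submonoid $S$ if each $\lambda^-$-homomorphism from $S$ to a $\kappa$-monoid extends uniquely to a $\kappa$-homomorphism on $H$.

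A \defit{$\lambda^-$-class} is a class of modules over one ring, closed under isomorphisms, direct summands and direct sums of fewer than $\lambda$ modules, whose isomorphism classes form a set. For $\lambda=\kappa^+$ we speak of a \defit{$\kappa$-class}.

\section{Flows in networks: conservative \texorpdfstring{$\kappa$}{kappa}-monoids}\label{sec:networks}

\begin{definition}
A \defit{network} $N$ consists of a set of \defit{nodes}, a set of \defit{arcs}, and sets of arcs $\In(p)$ and $\Out(p)$ for each node $p$, subject to two conditions.
\begin{enumerate}
\item The sets $\In(p)$ are pairwise disjoint, and so are the sets $\Out(p)$.
\item Write $p\to q$ if $\Out(p)\cap\In(q)\ne\emptyset$. There is no infinite sequence $p_0\to p_1\to\cdots$ and no infinite sequence $p_0\leftarrow p_1\leftarrow\cdots$.
\end{enumerate}
An arc in $\In(p)$ has \defit{head} $p$, and an arc in $\Out(p)$ has \defit{tail} $p$. An arc is \defit{initial} if it has no tail and \defit{terminal} if it has no head. We denote the sets of initial and terminal arcs by $N^-$ and $N^+$. The \defit{size} of $N$ is the number of its nodes and arcs.
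\end{definition}

In particular a network has no cycles. A \defit{complete path} is a directed path from an initial arc to a terminal arc, possibly consisting of a single arc. If a directed path leads from a node $p$ to another node $q$, then $p$ is an \defit{ancestor} of $q$, the node $q$ is a \defit{descendant} of $p$, and the two are \defit{comparable}. For a set of nodes $K$, the network $N|K$ consists of $K$ and the arcs incident with $K$.

\begin{definition}
Let $H$ be a $\lambda^-$-monoid and $N$ a network of size less than $\lambda$. A \defit{flow} on $N$ assigns an element $x_t\in H$ to each arc $t$ in such a way that
\[
\sum_{t\in\In(p)}x_t=\sum_{t\in\Out(p)}x_t\qquad\text{for every node }p.
\]
Its \defit{input} is $\sum_{t\in N^-}x_t$ and its \defit{output} is $\sum_{t\in N^+}x_t$. The flow is \defit{conserved} if they are equal. We call $H$ \defit{conservative} if all flows in $H$ are conserved.
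\end{definition}

\begin{examples}\label{e:flows}\mbox{}
\begin{enumerate}
\item Suppose that a flow is conserved on $N|K$, and that $p\notin K$ is a node with no $q\in K$ satisfying $q\to p$. Substituting the equation at $p$ shows that the flow is conserved on $N|(K\cup\{p\})$. Hence flows on networks with finitely many nodes are conserved, and every $\aleph_0^-$-monoid is conservative.
\item A braiding \cite[Definition 3.1]{NS} is a system of equations $\sum_{i\in I_\mu}x_i=v_\mu+u_\mu$ and $v_{\mu+1}+u_\mu=\sum_{j\in J_\mu}y_j$, with $v_\mu=0$ at limits. It is a flow with one node for each equation, and with input $\sum_i x_i$ and output $\sum_j y_j$.
\end{enumerate}
\end{examples}

\begin{proposition}\label{p:coproducts}
Let $N$ be a network and let $A_t$, for $t$ an arc, be objects of a category in which the coproducts below exist. If $\coprod_{t\in\In(p)}A_t\cong\coprod_{t\in\Out(p)}A_t$ for every node $p$, then $\coprod_{t\in N^-}A_t\cong\coprod_{t\in N^+}A_t$.
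\end{proposition}

\begin{proof}
Fix an isomorphism $\theta_p$ for each node $p$. For an object $Z$, let $\Phi(Z)$ be the set of families of morphisms $\varphi_t\colon A_t\to Z$ with
\[
(\varphi_t)_{t\in\In(p)}=(\varphi_t)_{t\in\Out(p)}\circ\theta_p\qquad\text{for all }p.
\]
In this equation each of the two subfamilies determines the other. Since there is no infinite backward path, well-founded recursion shows that each family $(\varphi_t)_{t\in N^-}$ extends to exactly one element of $\Phi(Z)$. The same holds for $N^+$, since there is no infinite forward path. Thus both coproducts represent the functor $\Phi$.
\end{proof}

It follows that $\Vmon^{\lambda^-}(\cD)$ is conservative for every $\lambda^-$-class $\cD$.

\subsection{Non-conservative \texorpdfstring{$\kappa$}{kappa}-monoids}

By Ramsey's theorem, a network has no infinite set of pairwise comparable nodes. So the tree of finite sequences of distinct, pairwise comparable nodes is well-founded. We call its ordinal rank the \defit{depth} of the network. A network of size at most $\kappa$ has depth less than $\kappa^+$, and any $\kappa$ such depths are bounded below $\kappa^+$. The next theorem therefore shows that conservativity cannot be tested on $\kappa$ many networks.

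\begin{theorem}\label{t:counter}
For every ordinal $\alpha<\kappa^+$ there is a $\kappa$-monoid $H$ that is not conservative, although all flows in $H$ on networks of depth less than $\alpha$ are conserved. If $\alpha$ is countable, then $H$ can be chosen countably generated.
\end{theorem}

\begin{proof}
Choose an infinite ordinal $\delta=\omega^\beta$ with $\alpha\le\delta<\kappa^+$, countable if $\alpha$ is. Let $N_0$ be the network with node set $P=\delta\times\omega$ and the following set $E$ of arcs. There is one arc from $(\xi,n)$ to $(\xi',n')$ whenever $\xi>\xi'$ and $n<n'$. In addition, each node is the head of one initial arc and the tail of one terminal arc.

For $K\subseteq P$, let $c(K)$ be the set of $\xi$ for which $K$ meets the column $\{\xi\}\times\omega$ in an infinite set. Let $\cI$ consist of those $K$ for which $c(K)$ has order type less than $\delta$. A finite union of sets of ordinals of order type less than $\omega^\beta$ again has order type less than $\omega^\beta$. So $\cI$ is an ideal. It contains the finite sets, and $P\notin\cI$.

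Let $F$ be the $\kappa$-monoid of functions from $E$ to the cardinals at most $\kappa$, with pointwise sums. For $s\in F$ and a complete path $\gamma$ of $N_0$, let $s(\gamma)$ be the sum of the values of $s$ along $\gamma$. Call $s$ \defit{light} if $s(\gamma)\le1$ for all $\gamma$, and \defit{heavy} otherwise. Light functions take values in $\{0,1\}$. For $h\colon P\to\mathbb Z$ put
\[
\partial h(e)=h(\text{tail of }e)-h(\text{head of }e),
\]
where a missing end contributes $0$. Define $s\sim s'$ if both are heavy, or if both are light and $s'-s=\partial h$ for some $h$ with $\supp h\in\cI$. This is an equivalence relation. In the light case $s(\gamma)=s'(\gamma)$ for all $\gamma$.

\smallskip\noindent\emph{Claim.} Let $N$ be a network of size at most $\kappa$ and depth less than $\delta$. Let its arcs be labelled by $s_t\in F$, with $\sum_{t\in\In(q)}s_t\sim\sum_{t\in\Out(q)}s_t$ for every node $q$. Then $a=\sum_{t\in N^-}s_t$ and $b=\sum_{t\in N^+}s_t$ satisfy $a\sim b$.

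\smallskip
Call $q$ light or heavy according as its two sums are. For a given $\gamma$, a light node either has no arc with $s_t(\gamma)\ne0$, or it has exactly one such incoming arc and one such outgoing arc, both with $s_t(\gamma)=1$. So these arcs can be traced uniquely through light nodes.

Suppose there is a heavy node. Choose one, say $q$, without heavy ancestors, and choose $\gamma$ with $\sum_{t\in\In(q)}s_t(\gamma)\ge2$. Tracing the contributing arcs backwards leads to distinct initial arcs with the same values on $\gamma$. Hence $a$ is heavy. By symmetry $b$ is heavy, and $a\sim b$.

Now let all nodes be light. For each $\gamma$, the arcs with $s_t(\gamma)\ne0$ form disjoint complete paths of $N$, so $a(\gamma)=b(\gamma)$. We may therefore assume that $a$ and $b$ are light. Then there is at most one such path, which we denote by $\hat\gamma$. For each node $q$ choose $h_q$ with support in $\cI$ and
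\[
\partial h_q=\sum_{t\in\Out(q)}s_t-\sum_{t\in\In(q)}s_t .
\]
Suppose $h_q(p)\neq0$ and $\gamma$ passes through $p$. The sum of $\partial h_q$ over the arcs of $\gamma$ preceding $p$ is $-h_q(p)\ne0$, so $q$ lies on $\hat\gamma$. It follows that $h=\sum_q h_q$ is a pointwise finite sum. It also follows that
\begin{equation}\label{eq:comparable}
\text{if $p\to p'$, $h_q(p)\ne0$ and $h_{q'}(p')\neq0$, then $q$ and $q'$ are equal or comparable.}
\end{equation}
For each $e\in E$ only finitely many $s_t(e)$ are nonzero, because $e$ lies on some $\gamma$. Summing over $q$ therefore gives $b-a=\partial h$.

It remains to show that $K=\supp h$ lies in $\cI$. For $p\in K$ choose $q(p)$ with $h_{q(p)}(p)\ne0$. Let $D_1$ be the set of $\xi\in c(K)$ such that some value $q_\xi$ is taken infinitely often on column $\xi$, and let $D_2=c(K)\setminus D_1$. By \eqref{eq:comparable}, any two $q_\xi$ are equal or comparable, so there are only finitely many of them. Thus $D_1$ is covered by finitely many sets $c(\supp h_q)$, and has order type less than $\delta$.

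Given $\xi_1>\dots>\xi_n$ in $D_2$, we can successively choose points $p_1\to\dots\to p_n$ of $K$ in these columns with distinct values $q(p_i)$, where $p_i$ depends only on $\xi_1,\dots,\xi_i$. The relation $\to$ on $P$ is transitive, so the $q(p_i)$ are pairwise comparable by \eqref{eq:comparable}. This maps the tree of decreasing sequences in $D_2$ to the tree defining the depth of $N$, preserving proper extension. The rank of the first tree is the order type of $D_2$, which is thus less than $\delta$. Hence $K\in\cI$, and the claim is proved.

\smallskip
Applied to a disjoint union of single nodes, the claim says that $\sim$ is compatible with $\kappa$-sums. So $H=F/{\sim}$ is a $\kappa$-monoid, generated by the classes of the characteristic functions $\chi_e$ with $e\in E$. By the claim, flows in $H$ on networks of depth less than $\delta$ are conserved.

Label each arc $e$ of $N_0$ by the class of $\chi_e$. The two sums at a node $p$ are light and differ by $\partial\chi_p$, so this is a flow. Its input and output are represented by the characteristic functions $a$ of $N_0^-$ and $b$ of $N_0^+$, which are light. If $b-a=\partial h$, then evaluating at the initial arcs gives $h(p)=1$ for all $p$. Since $P\notin\cI$, the flow is not conserved.
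\end{proof}

\section{Presentations and frames}\label{sec:frames}

Fix a field $k$.

\begin{definition}
A \defit{presentation} $\Pi$ consists of a set $\Omega$ of generators and a set $\Lambda$ of relations. A \defit{typed set} is a set with a map $r$ to $\Omega$. Each relation $\rho$ is a pair of nonempty typed sets, called its \defit{sides}, whose elements are the \defit{ports} of $\rho$. All sides are pairwise disjoint, and $\overline X$ denotes the side opposite to $X$.
\end{definition}

The relation with sides $X$ and $\overline X$ is to be read as $\sum_{e\in X}r(e)=\sum_{f\in\overline X}r(f)$. For typed sets, $B\cong B'$ means that there is a type-preserving bijection. A \defit{$\Pi$-network} is a network with typed arcs such that, for each node $p$, there is a side $X$ for which one of the following holds:
\begin{itemize}
\item $\In(p)\cong X$ and $\Out(p)\cong\overline X$;
\item $\In(p)\cong\Out(p)\cong X_0$ for a nonempty subset $X_0\subseteq X$.
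\end{itemize}
It \defit{joins} $B$ to $B'$ if $N^-\cong B$ and $N^+\cong B'$.

\begin{lemma}\label{l:size}
If all sides have cardinality less than $\lambda$, then a $\Pi$-network with fewer than $\lambda$ initial arcs has size less than $\lambda$.
\end{lemma}

\begin{proof}
By well-founded induction and the regularity of $\lambda$, fewer than $\lambda$ nodes and arcs can be reached from any given node. Each node has an incoming arc and there is no infinite backward path. Hence everything can be reached from an initial arc.
\end{proof}

\begin{definition}
A \defit{$\Pi$-space} is a graded $k$-vector space $M=M_\Omega\oplus M_\Lambda$, with $M_\Omega=\bigoplus_{v\in\Omega}M_v$ and $M_\Lambda=\bigoplus_{\rho\in\Lambda}M_\rho$, together with a linear map $M_\rho\to M_{r(e)}$, $y\mapsto ye$, for each port $e$ of each relation $\rho$. We require that, for each side $X$ of $\rho$, the map
\[
M_\rho\to\prod_{e\in X}M_{r(e)},\qquad y\mapsto(ye)_{e\in X},
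\]
is bijective. Morphisms are graded linear maps commuting with the ports.
\end{definition}

All subspaces and bases in this section are homogeneous. In particular, a basis of a subquotient of $M_\Omega$ is a typed set, and any two such bases are isomorphic.

\begin{definition}
A \defit{frame} of a $\Pi$-space $M$ consists of a typed subset $B\subseteq M_\Omega$, called its \defit{base}, a well-ordered basis $Y$ of $M_\Lambda$, and the choice of a side $\nu(y)$ of $\rho$ for each $y\in Y\cap M_\rho$, such that the following hold.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=1.2cm]
\item The elements of $B$ and the elements $yf$, for $y\in Y$ and $f\in\nu(y)$, are distinct and form a basis of $M_\Omega$.
\item If $y\in Y$ and $e\in\overline{\nu(y)}$, then $ye$ lies in the span of $B$ and the elements $zf$ with $z<y$ in $Y$ and $f\in\nu(z)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:free}
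If $M$ has a frame with base $B$, then every type-preserving map $\varphi$ from $B$ to a $\Pi$-space $M'$ extends uniquely to a morphism $M\to M'$.
\end{lemma}

\begin{proof}
We use recursion on $y\in Y$. By (F2), the elements $\varphi(ye)$ with $e\in\overline{\nu(y)}$ are already defined. There is exactly one choice of $\varphi(y)$ with $\varphi(y)e=\varphi(ye)$ for all these $e$. We then must put $\varphi(yf)=\varphi(y)f$ for $f\in\nu(y)$, and (F1) allows this.
\end{proof}

Given a frame, adjoin a least element $*$ to $Y$. For $y\in Y\cup\{*\}$, let $F_y$ be the span of $B$ and all $z$ and $zf$ with $z\in Y$, $z\le y$ and $f\in\nu(z)$. Let $F_{<y}$ be the union of the earlier $F_z$, with $F_{<*}=0$. By (F2), these subspaces are closed under the ports. The \defit{degree} $\deg m$ of a nonzero $m$ is the least $y$ with $m\in F_y$.

The quotient $F_*/F_{<*}$ has basis $B$. For $y\in Y$, the quotient $F_y/F_{<y}$ has the basis formed by $y$ and the $yf$ with $f\in\nu(y)$. So a homogeneous $z\in M_\Lambda$ of degree $y$ is a nonzero multiple of $y$ modulo $F_{<y}$, and therefore
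\begin{equation}\label{eq:leading}
ze\in F_{<y}\ \text{ for } e\in\overline{\nu(y)},\qquad (zf)_{f\in\nu(y)}\text{ maps to a basis of }(F_y/F_{<y})_\Omega .
\end{equation}

\begin{lemma}\label{l:sub}
If a $\Pi$-space $M$ has a frame, then so does every $\Pi$-subspace $U$.
\end{lemma}

\begin{proof}
Let $Y_U\subseteq Y$ be the set of degrees of nonzero homogeneous elements of $U_\Lambda$. For $y\in Y_U$, choose such an element $\tilde y$ of degree $y$ and put $\nu(\tilde y)=\nu(y)$. The $\tilde y$ form a basis of $U_\Lambda$, ordered like $Y_U$. By \eqref{eq:leading}, the $\tilde yf$ with $f\in\nu(y)$ map to a basis of $(U_\Omega\cap F_y)/(U_\Omega\cap F_{<y})$.

For every other $y\in Y\cup\{*\}$, lift a basis of this quotient to a set $B_y\subseteq U_\Omega\cap F_y$, and let $B'$ be the union of the $B_y$. By transfinite induction, the elements chosen before stage $y$ give a basis of $U_\Omega\cap F_{<y}$, and all of them together give a basis of $U_\Omega$. This is (F1) for the base $B'$, and (F2) follows from \eqref{eq:leading}.
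\end{proof}

\begin{proposition}\label{p:two-frames}
If a $\Pi$-space has frames with bases $B$ and $B'$, then some $\Pi$-network joins $B$ to $B'$.
\end{proposition}

\begin{proof}
We mark the data of the second frame by primes. For $y\in Y\cup\{*\}$ and $y'\in Y'\cup\{*\}$, let $C_{y,y'}\subseteq F_y\cap F'_{y'}$ lift a basis of
\[
Q_{y,y'}=\frac{F_y\cap F'_{y'}}{(F_{<y}\cap F'_{y'})+(F_y\cap F'_{<y'})}.
\]
The elements $c$ of $C_{y,y'}$ have $\deg c=y$ and $\deg'c=y'$. For fixed $y$, the images of the spaces $F_y\cap F'_{y'}$ form a well-ordered exhaustive filtration of $F_y/F_{<y}$. By the modular law its factors are the $Q_{y,y'}$. Hence $\bigcup_{y'}C_{y,y'}$ maps to a basis of $F_y/F_{<y}$ adapted to this filtration. The symmetric statement holds for fixed $y'$.

Write the union of all $C_{y,y'}$ as $C\cup Z$, with $C\subseteq M_\Omega$ and $Z\subseteq M_\Lambda$. The space $(F_y/F_{<y})_\Lambda$ has dimension one for $y\in Y$ and is zero for $y=*$. So $\deg\colon Z\to Y$ is bijective, and likewise $\deg'\colon Z\to Y'$.

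Fix $z\in Z$, with $\deg z=y$ and $\deg'z=y'$. Then $\nu(y)$ and $\nu'(y')$ are sides of the same relation. Put
\[
O(z)=\{c\in C:\deg c=y\},\qquad I(z)=\{c\in C:\deg'c=y'\},\qquad L(z)=O(z)\cap I(z).
\]
We have $O(z)\cong\nu(y)$ and $I(z)\cong\nu'(y')$. The elements $zf$ with $f\in\nu(y)$ span $(F_y/F_{<y})_\Omega$ and lie in $F'_{y'}$. Hence $\deg'c\le y'$ for all $c\in O(z)$. Together with the symmetric statement this gives
\begin{equation}\label{eq:monotone}
\deg'c<\deg'z\ \text{ for }c\in O(z)\setminus L(z),\qquad \deg c<\deg z\ \text{ for }c\in I(z)\setminus L(z).
\end{equation}

Suppose first that $\nu(y)$ and $\nu'(y')$ are opposite sides. By \eqref{eq:leading} for the second frame, the $zf$ with $f\in\nu(y)$ even lie in $F'_{<y'}$. Thus $L(z)=\emptyset$.

Suppose next that $\nu(y)=\nu'(y')=X$. Let $W\subseteq F_y\cap F'_{y'}$ be the span of the $zf$ with $f\in X$, and let $W_0$ be the kernel of $W\to Q_{y,y'}$. By \eqref{eq:leading}, $W$ maps isomorphically onto $(F_y/F_{<y})_\Omega$. Under this isomorphism $W_0$ corresponds to the image of $(F_y\cap F'_{<y'})_\Omega$, which has the basis $O(z)\setminus L(z)$. Symmetrically, $W_0$ is isomorphic to a graded space with basis $I(z)\setminus L(z)$. Hence $I(z)\setminus L(z)\cong O(z)\setminus L(z)$.

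Now take $C\setminus\bigcup_zL(z)$ as the set of arcs and $Z$ as the set of nodes, with
\[
\In(z)=I(z)\setminus L(z),\qquad\Out(z)=O(z)\setminus L(z).
\]
Discard the nodes for which both sets are empty. By the two cases above, each remaining node has the form required in a $\Pi$-network. If $c\in\Out(z_1)\cap\In(z_2)$, then \eqref{eq:monotone} yields
\[
\deg z_1=\deg c<\deg z_2,\qquad \deg'z_1>\deg'c=\deg'z_2 .
\]
As $Y$ and $Y'$ are well-ordered, there is no infinite path in either direction. The initial arcs are the $c\in C$ with $\deg c=*$, and these form a basis of the span of $B$. The terminal arcs similarly form a basis of the span of $B'$.
\end{proof}

\section{\texorpdfstring{$\kappa$}{kappa}-Monoids of modules}\label{sec:modules}

The Kronecker algebra over $k$ is the four-dimensional algebra $\Gamma(k)=\left(\begin{smallmatrix}k&k^2\\0&k\end{smallmatrix}\right)$. We can now state the main result.

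\begin{theorem}\label{t:main}
The following statements are equivalent for a $\kappa$-monoid $H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ is conservative.
\item For every field $k$ there is a $\kappa$-class $\cC$ of $\Gamma(k)$-modules with $\Vmon^\kappa(\cC)\cong H$.
\item There is a $\kappa$-class $\cC$ of modules over some ring with $\Vmon^\kappa(\cC)\cong H$.
\item In some category there are pairwise non-isomorphic objects $A_x$, for $x\in H$, such that $A_{\sum_ix_i}\cong\coprod_iA_{x_i}$ for every family $(x_i)$ of at most $\kappa$ elements of $H$.
\end{enumerate}
\end{theorem}

Call a module \defit{$\lambda^-$-small in $\cC$} if each homomorphism from it to a direct sum of modules of $\cC$ has image in the sum of fewer than $\lambda$ of the summands. We say that a $\kappa$-class $\cC$ is \defit{$\lambda^-$-built} from a $\lambda^-$-class $\cD\subseteq\cC$ if all modules of $\cD$ are $\lambda^-$-small in $\cC$ and each module of $\cC$ is a direct sum of at most $\kappa$ modules of $\cD$.

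In this situation $\Vmon^\kappa(\cC)$ is the universal $\kappa$-extension of $\Vmon^{\lambda^-}(\cD)$, by \cite[Theorem 4.3 and Proposition 3.10]{NS}. There, smallness is assumed for maps into arbitrary direct sums. The proof applies it only to inclusions of modules of $\cD$ into direct sums of modules of $\cD$, so it covers the version just stated. We obtain the exact converse.

\begin{theorem}\label{t:converse}
Let $H$ be a $\kappa$-monoid and $S$ a $\lambda^-$-submonoid. The following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is conservative and $H$ is the universal $\kappa$-extension of $S$.
\item There are a $\kappa$-class $\cC$, $\lambda^-$-built from a $\lambda^-$-class $\cD$, and an isomorphism $\Vmon^\kappa(\cC)\cong H$ that maps $\Vmon^{\lambda^-}(\cD)$ onto $S$.
\end{enumerate}
In \textup{(b)} the ring may be taken to be $\Gamma(k)$, for any field $k$.
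\end{theorem}

Both theorems rest on the following construction. Given modules $A_v$ for $v\in\Omega$ and a typed set $B$, write $A(B)=\bigoplus_{b\in B}A_{r(b)}$, with inclusions $\iota_b$.

\begin{proposition}\label{p:generic}
For every presentation $\Pi$ there are a $k$-algebra $R$ and nonzero $R$-modules $A_v$, for $v\in\Omega$, with the following properties.
\begin{enumerate}
\item Every direct summand of a module $A(B)$ is isomorphic to some $A(B')$.
\item $A(B)\cong A(B')$ if and only if a $\Pi$-network joins $B$ to $B'$.
\item If all sides have cardinality less than $\lambda$, then each homomorphism $A_v\to A(B)$ has image in $A(B_0)$ for some $B_0\subseteq B$ with $|B_0|<\lambda$.
\end{enumerate}
\end{proposition}

\subsection{Construction of the modules}

The reduced words below follow the familiar normal forms for Leavitt algebras and their generalizations; compare \cite{AG12}. Taking a sum of cyclic representations as a module over its endomorphism ring is related to the way in which Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek realize topological rings as endomorphism rings \cite{PS22}.

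A \defit{representation} $G$ of $\Pi$ consists of vector spaces $G_v$, for $v\in\Omega$, and mutually inverse isomorphisms $\theta_X\colon G_X\to G_{\overline X}$ and $\theta_{\overline X}\colon G_{\overline X}\to G_X$, where $G_X=\bigoplus_{f\in X}G_{r(f)}$. For $f\in X$ and $e\in\overline X$, let $x_{ef}\colon G_{r(f)}\to G_{r(e)}$ be the corresponding component of $\theta_X$.

We also regard the symbols $x_{ef}$ as letters. A \defit{word at $v$} is a string
\[
u=x_{e_nf_n}\cdots x_{e_1f_1}\qquad\text{with }r(f_1)=v\text{ and }r(f_{i+1})=r(e_i).
\]
Its type is $r(u)=r(e_n)$, and the empty word $1_v$ has type $v$. The word $u$ defines a map $G_v\to G_{r(u)}$ in every representation. Choose one \defit{special} port in each side. The word $u$ is \defit{reduced} if there is no $i$ for which $f_{i+1}=e_i$ is special. Let $W_v$ be the set of reduced words at $v$. A port $f$ \defit{may follow} $u\in W_v$ if $x_{ef}u$ is a reduced word; this does not depend on $e$.

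A set $T\subseteq W_v$ is \defit{thin} if it contains $1_v$, is closed under deleting the leftmost letter, and for each $u\in T$ and each port $f$ contains only finitely many words $x_{ef}u$. It is a \defit{tree} if, moreover, $x_{ef}u\in T$ whenever $u\in T$, the port $f$ may follow $u$, and $e$ is the special port opposite to $f$. Every thin set lies in a tree, and a union of two trees in $W_v$ is a tree. For a representation $G$ and $g\in G_v$, the set
\[
T(g)=\{1_v\}\cup\{u\in W_v:ug\ne0\}
\]
is thin.

\begin{lemma}\label{l:trees}
For each tree $T\subseteq W_v$ there are a representation $G^T$ and an element $g_T\in G^T_v$ with the following properties.
\begin{enumerate}
\item The $ug_T$ with $u\in T$ form a basis of $G^T$, and $ug_T=0$ for $u\in W_v\setminus T$.
\item If $G$ is a representation, $g\in G_v$ and $T(g)\subseteq T$, then some morphism $G^T\to G$ maps $g_T$ to $g$.
\end{enumerate}
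\end{lemma}

\begin{proof}
Let $G^T$ have basis $T$, graded by type, and let $g_T=1_v$. For a side $X$, the space $G^T_X$ has as a basis the pairs $(f,u)$ with $f\in X$, $u\in T$ and $r(f)=r(u)$. Let $D_X$ be spanned by the pairs in which $f$ may follow $u$. Define
\[
\tau_X\colon D_X\to G^T_{\overline X},\qquad(f,u)\mapsto\sum_{e\in\overline X,\ x_{ef}u\in T}(e,x_{ef}u).
\]
If $e_0$ is the special port of $\overline X$, then $\tau_X(f,u)\equiv(e_0,x_{e_0f}u)$ modulo $D_{\overline X}$. These pairs run exactly once through the basis elements outside $D_{\overline X}$. So $\tau_X$ is injective and $G^T_{\overline X}=D_{\overline X}\oplus\tau_X(D_X)$. Hence
\[
\theta_X(d+\tau_{\overline X}d')=\tau_Xd+d'\qquad(d\in D_X,\ d'\in D_{\overline X})
\]
defines mutually inverse isomorphisms $\theta_X$ and $\theta_{\overline X}$. Since $\theta_X$ extends $\tau_X$, statement (1) holds.

For (2), the linear map $u\mapsto ug$ intertwines the maps $\theta_X$ on $D_X$, because $T(g)\subseteq T$. Likewise it intertwines the maps $\theta_{\overline X}$ on $D_{\overline X}$. Hence it also intertwines the maps $\theta_X=\theta_{\overline X}^{-1}$ on $\theta_{\overline X}(D_{\overline X})$, and so on all of $G^T_X$.
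\end{proof}

Let $A=\bigoplus_TG^T$, where $T$ runs through the trees in all the sets $W_v$. Let $R$ be the algebra of endomorphisms of the representation $A$, acting on the right. Each $A_v$ is a nonzero $R$-module, and the maps $\theta_X$ are $R$-isomorphisms $A(X)\to A(\overline X)$.

Each $R$-module $Q$ functorially gives a $\Pi$-space $M=\bM(Q)$. Put $M_v=\Hom_R(A_v,Q)$. For a relation $\rho$ with sides $X$ and $\overline X$, let $M_\rho$ be the space of pairs of homomorphisms $A(X)\to Q$ and $A(\overline X)\to Q$ that correspond to each other under $\theta_X$. For $y\in M_\rho$, let $ye$ be the restriction to the summand indexed by $e$. For either side $X$ we then have the pointwise finite sums
\begin{equation}\label{eq:ports}
yf=\sum_{e\in X}(ye)\circ x_{ef}\qquad(f\in\overline X).
\end{equation}

\subsection{Homomorphisms between the modules}

Fix a typed set $B$ and let $M=\bM(A(B))$. A \defit{monomial at $v$} is a symbol $bu$ with $b\in B$, $u\in W_v$ and $r(u)=r(b)$. A formal series $\sum c_{bu}\,bu$ with $c_{bu}\in k$ is \defit{summable} if, for each thin $T\subseteq W_v$, only finitely many $c_{bu}$ with $u\in T$ are nonzero.

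\begin{lemma}\label{l:series}
The rule $m(g)=\sum c_{bu}\,\iota_b(ug)$ identifies the summable series at $v$ with the elements $m\in M_v$.
\end{lemma}

\begin{proof}
For a summable series the sum is finite, because $T(g)$ is thin, and it defines an $R$-homomorphism. Evaluating at the elements $g_T$ recovers the coefficients.

Conversely, let $m\in M_v$ and let $T\subseteq W_v$ be a tree. The projection onto $G^T$ belongs to $R$ and fixes $g_T$. So $m(g_T)$ is a finite sum $\sum_{b,\,u\in T}c^T_{bu}\,\iota_b(ug_T)$. If $g\in A_v$ and $T(g)\subseteq T$, then $g\in g_TR$ by Lemma~\ref{l:trees}, whence
\[
m(g)=\sum_{b,\,u\in T}c^T_{bu}\,\iota_b(ug).
\]
Taking $g=g_{T'}$ for a tree $T'\subseteq T$ shows $c^{T'}_{bu}=c^T_{bu}$ for $u\in T'$. As the trees form a directed set, the coefficients do not depend on $T$. They define a summable series that represents $m$.
\end{proof}

For $m\in M_v$ and a letter $x=x_{ef}$ with $r(f)=v$, let $m/x$ be the series at $r(e)$ whose coefficient at $bu$ is the coefficient of $m$ at $bux$, or zero if $ux$ is not reduced. It is summable: if $T$ is thin, then so is the set consisting of $1_v$ and the reduced words $ux$ with $u\in T$. For a port $f$, let $M^f\subseteq M_{r(f)}$ consist of the series all of whose words have rightmost letter $x_{ef}$ for some $e$.

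\begin{lemma}\label{l:wellfounded}\mbox{}
\begin{enumerate}
\item $M_v$ is the direct sum of the spaces $k\iota_b$ with $r(b)=v$ and the spaces $M^f$ with $r(f)=v$.
\item There is no infinite sequence of nonzero series $m_0,m_1,\dots$ with $m_n=m_{n-1}/x^{(n)}$ for letters $x^{(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $m\in M_v$. It has only finitely many monomials with empty word. Suppose that rightmost letters $x_{ef}$ with infinitely many different $f$ occur in $m$. Choose one word of $m$ for each such $f$. The right factors of these words form a thin set, which contradicts summability.

(2) Otherwise, for every $n$ some word $u_n$ of $m_0$ has the right factor $x^{(n)}\cdots x^{(1)}$. The set of right factors of all $u_n$ has only finitely many words of each length, so it is thin. It contains infinitely many words of $m_0$, which again contradicts summability.
\end{proof}

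We can therefore define an ordinal rank by
\[
\rk m=\sup\{\,\rk(m/x)+1:m/x\neq0\,\},
\]
where the empty supremum is $0$. By induction on $\alpha$, the series of rank at most $\alpha$ form a subspace of $M_v$. The projection $\pi_f\colon M_{r(f)}\to M^f$ does not increase the rank.

\begin{lemma}\label{l:frame-exists}
The $\Pi$-space $\bM(A(B))$ has a frame with base $\{\iota_b:b\in B\}$.
\end{lemma}

\begin{proof}
Let $X$ be a side of $\rho$, with special port $e_0$, and put
\[
Z_X=\{\,y\in M_\rho:\pi_{e_0}(ye_0)=0\,\}.
\]
Equivalently, $y\in Z_X$ if and only if $ux_{ef}$ is reduced for all $e\in X$, all $f\in\overline X$ and all words $u$ of $ye$. For such $y$, evaluating \eqref{eq:ports} at the elements $g_T$ shows
\begin{equation}\label{eq:division}
yf\in M^f\quad\text{and}\quad(yf)/x_{ef}=ye\qquad(e\in X,\ f\in\overline X).
\end{equation}
For each $f\in\overline X$, the map $y\mapsto yf$ is thus a bijection $Z_X\to M^f$. Indeed, its inverse sends $m$ to the element $y$ with $ye=m/x_{ef}$ for all $e\in X$, and this $y$ lies in $Z_X$ because the words of $m$ are reduced.

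The map $M_\rho\to M^{e_0}$, $y\mapsto\pi_{e_0}(ye_0)$, has kernel $Z_X$. By the previous paragraph applied to $\overline X$, it is bijective on $Z_{\overline X}$. Hence $M_\rho=Z_X\oplus Z_{\overline X}$.

For $y\in Z_X$ put $\rk y=\rk(yf)$, where $f\in\overline X$. By \eqref{eq:division}, this does not depend on $f$, and $\rk(ye)<\rk y$ whenever $e\in X$ and $ye\neq0$. Choose a basis $Y_X$ of $Z_X$ such that, for every $\alpha$, its elements of rank at most $\alpha$ span all elements of rank at most $\alpha$. Well-order $Y=\bigcup_XY_X$ so that the rank is non-decreasing, and put $\nu(y)=\overline X$ for $y\in Y_X$.

Then $Y$ is a basis of $M_\Lambda$, and (F1) follows from Lemma~\ref{l:wellfounded}(1). For (F2), let $y\in Y_X$ and $e\in X$. Every nonzero component $\pi_f(ye)$ has rank less than $\rk y$. So it is a linear combination of elements $zf$ with $z\in Y$, $f\in\nu(z)$ and $\rk z<\rk y$.
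\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:generic}]
(1) Let $Q$ be a direct summand of $A(B)$. Then $\bM(Q)$ is a $\Pi$-subspace of $\bM(A(B))$. By Lemmas~\ref{l:frame-exists} and~\ref{l:sub} it has a frame, say with base $B'$. The elements of $B'$ are homomorphisms $A_{r(b)}\to Q$, and together they define $\psi\colon A(B')\to Q$. The morphism $\bM(\psi)$ maps the base of one frame bijectively to the base of another, so it is an isomorphism by Lemma~\ref{l:free}. Thus $\Hom_R(A_v,\psi)$ is bijective for all $v$. The same then holds with $A_v$ replaced by any summand of a direct sum of such modules, in particular by $Q$ and by $A(B')$. Hence $\psi$ is an isomorphism.

(2) If a $\Pi$-network joins $B$ to $B'$, apply Proposition~\ref{p:coproducts}. Conversely, if $A(B)\cong A(B')$, then $\bM(A(B))$ has frames with bases isomorphic to $B$ and to $B'$. Now apply Proposition~\ref{p:two-frames}.

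(3) By Lemma~\ref{l:wellfounded}(1), a series $m$ has finitely many monomials with empty word, and $m/x\neq0$ for fewer than $\lambda$ letters $x$. By induction on the rank and the regularity of $\lambda$, fewer than $\lambda$ elements $b$ occur in $m$.
\end{proof}

\subsection{Proof of the realization theorems}

To pass to the Kronecker algebra we use a theorem of G\"obel and Simson \cite[Theorem 1.2]{GS99}. It provides, for every $k$-algebra $R$, a fully faithful $k$-linear functor $\mathbb F\colon\Mod R\to\Mod\Gamma(k)$. This is needed only for the choice of the ring.

\begin{lemma}\label{l:kronecker}
For every $k$-algebra $R$ there is a fully faithful functor $\Mod R\to\Mod\Gamma(k)$ that preserves arbitrary direct sums.
\end{lemma}

\begin{proof}
Identify a module $Q$ with $\Hom_R(R,Q)$, and let $\mathbb F'(Q)\subseteq\mathbb F(Q)$ be the sum of the images of the maps $\mathbb F(q)$ with $q\in Q$. This defines a faithful subfunctor. It preserves direct sums, because each $q$ factors through a finite subsum. Let $\varphi\colon\mathbb F'(Q)\to\mathbb F'(Q')$ be a homomorphism. For $q\in Q$ there is a unique $g(q)\in Q'$ with $\mathbb F(g(q))=\varphi\circ\mathbb F(q)$. By uniqueness $g$ is $R$-linear, and $\mathbb F'(g)=\varphi$ by construction.
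\end{proof}

The essential image of such a functor is closed under direct summands, since idempotents split in $\Mod R$. So Proposition~\ref{p:generic} holds with $R=\Gamma(k)$.

\begin{lemma}\label{l:realize}
Let $S$ be a reduced conservative $\lambda^-$-monoid. There is a $\kappa$-class $\cC$ of $\Gamma(k)$-modules, $\lambda^-$-built from a $\lambda^-$-class $\cD$, such that $\Vmon^{\lambda^-}(\cD)\cong S$.
\end{lemma}

\begin{proof}
Let $\Omega=S\setminus\{0\}$. For each cardinal $0<\mu<\lambda$ and each family $(s_i)_{i\in\mu}$ in $\Omega$, take a relation with this family as one side and a single port of type $\sum_is_i$ as the other. This sum is nonzero because $S$ is reduced. Let $A_s$ be the $\Gamma(k)$-modules of Proposition~\ref{p:generic}, and put $A_0=0$. Then $\bigoplus_iA_{s_i}\cong A_{\sum_is_i}$ for all families of cardinality less than $\lambda$.

Suppose $A_s\cong A_{s'}$ with $s,s'\in\Omega$. A $\Pi$-network joins $\{s\}$ to $\{s'\}$, and it has size less than $\lambda$ by Lemma~\ref{l:size}. The types of its arcs form a flow in $S$, so $s=s'$. Also $A_s\not\cong A_0$.

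Let $\cD$ and $\cC$ consist of the modules isomorphic to some $A(B)$ with $|B|<\lambda$ and $|B|\le\kappa$, respectively. A decomposition of $A(B)$ into two summands has the form $A(B')\oplus A(B'')$, and a $\Pi$-network joins $B$ to the disjoint union of $B'$ and $B''$. By Lemma~\ref{l:size}, applied with $\lambda$ and with $\kappa^+$, both classes are closed under direct summands. Each module of $\cD$ is isomorphic to some $A_s$, so $s\mapsto[A_s]$ is an isomorphism $S\to\Vmon^{\lambda^-}(\cD)$. Finally, the $A_s$ are $\lambda^-$-small in $\cC$ by Proposition~\ref{p:generic}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For (a)$\Rightarrow$(b), apply Lemma~\ref{l:realize} with $\lambda=\kappa^+$ and $S=H$, and note that then $\cC=\cD$. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear, and (d)$\Rightarrow$(a) is Proposition~\ref{p:coproducts}.
\end{proof}

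\begin{proof}[Proof of Theorem~\ref{t:converse}]
Statement (b) implies (a) by Proposition~\ref{p:coproducts} and the theorem of Nazemian and Smertnig recalled above. Assume (a). As a submonoid of a $\kappa$-monoid, $S$ is reduced. Take $\cC$ and $\cD$ from Lemma~\ref{l:realize}. Then $\Vmon^\kappa(\cC)$ and $H$ are both universal $\kappa$-extensions of $S$, so they are isomorphic over $S$.
\end{proof}

Statement (d) of Theorem~\ref{t:main} applies to any category and to its opposite. This gives the following consequence, which covers free products of groups and products of topological spaces, for example.

\begin{corollary}
Let $H$ be a set of isomorphism classes in a category that is closed under coproducts of at most $\kappa$ objects, or under products of at most $\kappa$ objects. With the induced operation, $H\cong\Vmon^\kappa(\cC)$ for a $\kappa$-class $\cC$ of $\Gamma(k)$-modules. \qed
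\end{corollary}

\section{Realization of finitely generated \texorpdfstring{$\aleph_0$}{aleph-0}-monoids}\label{sec:fg}

We begin with two lemmas that help to verify conservativity. The first is a telescoping argument of the kind used for braidings in \cite[Lemma 3.2]{NS}.

\begin{lemma}\label{l:locally-finite}
In any $\kappa$-monoid, a flow is conserved if each node has only finitely many incident arcs.
\end{lemma}

\begin{proof}
Summing over components, we may assume that the network is connected and has a node. By K\"onig's lemma, each node has finitely many ancestors and descendants. Let $K_0$ consist of one node and its ancestors. Obtain $K_{n+1}$ from $K_n$ by adding all neighbours, and then all descendants if $n$ is even, or all ancestors if $n$ is odd. With $K_{-1}=\emptyset$, the finite sets $L_n=K_n\setminus K_{n-1}$ partition the nodes. An arc between different layers joins consecutive ones, and it runs from the even layer to the odd one.

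Let $a_n$ and $b_n$ be the sums of the flow over the initial, respectively terminal, arcs incident with $L_n$. Let $c_n$ be the sum over the arcs between $L_n$ and $L_{n+1}$, with $c_{-1}=0$. By Examples~\ref{e:flows}(1), we have $a_n=b_n+c_{n-1}+c_n$ for even $n$ and $a_n+c_{n-1}+c_n=b_n$ for odd $n$. Hence
\[
\sum_na_n=\sum_{n\text{ even}}b_n+\sum_nc_n+\sum_{n\text{ odd}}a_n=\sum_nb_n.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:minimal}
If a $\kappa$-monoid is not conservative, then it has a flow with input $a$ and output $b\neq a$ such that the following hold.
\begin{enumerate}
\item For each node $p$, the sum $x_p=\sum_{t\in\In(p)}x_t$ satisfies $x_p\le a$ and $x_p\le b$.
\item Each finite subsum of the input is $\le b$, and each finite subsum of the output is $\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the forward rank of a node by $\rk^+p=\sup\{\rk^+q+1:p\to q\}$, and the forward height of a network as $\sup_p(\rk^+p+1)$. Define the backward height symmetrically. Choose a non-conserved flow, on a network $N$, for which the pair of heights is minimal in the product order.

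Let $K$ consist of finitely many nodes and all their descendants. Only finitely many nodes of $K$ have maximal forward rank, and they have no ancestors in $K$. Removing them leaves a network whose forward height is smaller than that of $N$ and whose backward height is no larger. The flow is conserved there, and hence on $N|K$ by Examples~\ref{e:flows}(1). The terminal arcs of $N|K$ are terminal in $N$.

Starting from a single node $p$, we get $x_p\le b$. Starting from the heads of finitely many initial arcs, we see that the sum over these arcs is $\le b$; an initial arc without a head is itself terminal and lies outside $N|K$. The other inequalities follow by symmetry.
\end{proof}

\begin{theorem}\label{t:fg}
Every finitely generated $\aleph_0$-monoid is isomorphic to $\Vmon^{\aleph_0}(\cC)$ for an $\aleph_0$-class $\cC$ of $\Gamma(k)$-modules. This fails for some countably generated $\aleph_0$-monoid, over every ring.
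\end{theorem}

\begin{proof}
The second statement follows from Theorems~\ref{t:counter} and~\ref{t:main}. For the first, let $H$ be generated by $g_1,\dots,g_n$, and suppose it is not conservative. Take a flow as in Lemma~\ref{l:minimal}. Replace each arc by a bundle of parallel arcs labelled by generators. This does not change $a$, $b$ or any $x_p$.

Let $J$ be the set of $i$ such that some node is incident with infinitely many arcs labelled $g_i$, and put $w=\sum_{i\in J}\aleph_0g_i$. For $i\in J$ we have $\aleph_0g_i\le a$, and so $a+\aleph_0g_i=a$. Since $J$ is finite, $a+w=a$. Likewise $b+w=b$.

As $\aleph_0w=w$, the relation $x+w=y+w$ is compatible with countable sums. In the quotient by this relation, the $g_i$ with $i\in J$ vanish. After deleting the arcs with these labels, Lemma~\ref{l:locally-finite} applies and gives $a+w=b+w$. Thus $a=b$, a contradiction. So $H$ is conservative, and Theorem~\ref{t:main} applies.
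\end{proof}

\begin{examples}\label{e:conservative}\mbox{}
\begin{enumerate}
\item Suppose that $\le$ is antisymmetric and that each sum is the least upper bound of its finite subsums. Then the $\kappa$-monoid is conservative, by Lemma~\ref{l:minimal}(2). This covers every complete lattice with the join as its sum. It also covers $[0,\infty]$ with the usual summation of series, which is not braided over $\mathbb R_{\ge0}$ \cite[Examples 3.3]{NS}.
\item Let $S$ be a reduced commutative monoid. Make $S\cup\{\infty\}$ into a $\kappa$-monoid in which all sums with infinite support or with a term $\infty$ equal $\infty$ \cite[Examples 2.3]{NS}. It is conservative. Indeed, for a flow as in Lemma~\ref{l:minimal}, either some $x_p=\infty$ and so $a=b=\infty$, or Lemma~\ref{l:locally-finite} applies once the arcs labelled $0$ are deleted.
\end{enumerate}
\end{examples}

Finally, countably generated modules satisfy a further condition, which resembles Menger's covering property in topology.

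\begin{proposition}
Let $\cC$ be an $\aleph_0$-class of countably generated modules. Suppose that $b=\sum_{j\in\bN_0}a_{ij}$ in $\Vmon^{\aleph_0}(\cC)$ for every $i\in\bN_0$. Then there are integers $n_i$ with $b\le\sum_i\sum_{j\le n_i}a_{ij}$. Consequently, some conservative $\aleph_0$-monoid is not realized by countably generated modules.
\end{proposition}

\begin{proof}
Let $Q$ be a module of class $b$, with generators $q_0,q_1,\dots$ and decompositions $Q=\bigoplus_jQ_{ij}$, where $Q_{ij}$ has class $a_{ij}$. Put $\sigma_0=1$. Recursively choose $n_i$ such that the projection $\pi_i$ onto $\bigoplus_{j\le n_i}Q_{ij}$ fixes $\sigma_i(q_i)$, and put $\sigma_{i+1}=(1-\pi_i)\sigma_i$. Then $\sigma_l(q_i)=0$ for $l>i$. So the maps $\pi_i\sigma_i=\sigma_i-\sigma_{i+1}$ define a homomorphism $Q\to\bigoplus_i\bigoplus_{j\le n_i}Q_{ij}$, and the summation map is a left inverse of it. This proves the inequality.

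The subsets of $b=\bN_0^{\bN_0}$ form an $\aleph_0$-monoid under unions, which is conservative by Examples~\ref{e:conservative}(1). For $a_{ij}=\{f\in b:f(i)=j\}$ the hypothesis holds. The conclusion fails, because the function $i\mapsto n_i+1$ lies in no $a_{ij}$ with $j\le n_i$.
\end{proof}

\end{document}
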